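\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\renewcommand{\H}{\operatorname{H}\nolimits}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The depth formula for tensor products of local rings}
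\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the theorem of Huneke and Wiegand on the depth formula. Let $R$ be a Koszul algebra, a Golod ring, a monomial ring, or a Cohen-Macaulay ring of codimension at most three, over a field $k$ of characteristic zero. Then the depth formula holds for all $\Tor$-independent modules over $(R \cotimes_k R)[[t]]$ if and only if $R$ is a complete intersection. For an arbitrary graded algebra, the formula fails over this ring as soon as the Hilbert series has a zero which is not a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a commutative Noetherian local ring, and let $M$ and $N$ be nonzero finitely generated $S$-modules. They are \emph{$\Tor$-independent} if $\Tor^S_i(M,N)=0$ for all $i>0$. We say that the \emph{depth formula} holds over $S$ if
\begin{equation}\label{depthform}
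\depth M + \depth N = \depth S + \depth (M \otimes_S N)
\end{equation}
for every such pair. More generally, suppose that there is a largest integer $j$ with $\Tor^S_j(M,N) \neq 0$. We say that \emph{Auslander's formula} holds over $S$ if
\begin{equation}\label{ausform}
\depth M + \depth N = \depth S + \depth \Tor^S_j(M,N) - j
\end{equation}
whenever $j=0$ or $\depth \Tor^S_j(M,N) \le 1$. Auslander \cite{Auslander} established (\ref{ausform}) when one of the modules has finite projective dimension. Huneke and Wiegand \cite{HunekeWiegand} proved the depth formula over complete intersections, and Araya and Yoshino \cite{ArayaYoshino} did the same for Auslander's formula. Bergh and Jorgensen \cite{BerghJorgensen} obtained the depth formula in several cases for modules of reducible complexity, and noted that no counterexample to either formula was known.

The depth formula is now known to hold over Golod rings, by \cite{Jorgensen} and Auslander's theorem. By work of Christensen and Jorgensen \cite{ChristensenJorgensen}, it also holds over AB rings, that is, Gorenstein rings satisfying the uniform Auslander condition on the vanishing of $\Ext$. These include all Gorenstein rings of codimension at most four \cite{Sega}. On the other hand, Kimura, Lyle, Otake and Takahashi \cite{KLOT} showed that a Gorenstein ring of positive dimension satisfies the depth formula only if it is AB. The rings constructed by Jorgensen and \c{S}ega \cite{JorgensenSega} then gave the first counterexamples. See \cite{KLS} for the Cohen-Macaulay case, and \cite{LyleNasseh} for the failure of the AB property to localize. These counterexamples come from special equations containing a unit of infinite order, and they give no indication of how far beyond complete intersections the formula can be expected to hold.

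We show here that in several large classes of rings, complete intersections are the only ones for which the formula survives a tensor square. Let $R$ be a complete local algebra with residue field $k$ of characteristic zero, and assume that $R$ is one of the following:
\begin{enumerate}
\item[(a)] the completion of a Koszul algebra;
\item[(b)] a Golod ring;
\item[(c)] a ring defined by monomials;
\item[(d)] a Cohen-Macaulay ring of codimension at most three, or a Gorenstein ring of codimension four.
\end{enumerate}
Our main result, Theorem \ref{main}, states that \emph{the depth formula holds over $(R \cotimes_k R)[[t]]$ if and only if $R$ is a complete intersection}. The variable $t$ can be omitted if $R$ has positive depth. When the formula fails, it fails by as much as possible: in the Cohen-Macaulay case, there are $\Tor$-independent maximal Cohen-Macaulay modules whose tensor product has depth zero.

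Behind this lies a numerical obstruction which applies to every graded algebra $R$. If the Hilbert series of $R$ has a zero which is not a root of unity, then the depth formula fails over $(R \cotimes_k R)[[t]]$. This covers, for instance, all non-Gorenstein graded Cohen-Macaulay domains. We also treat products of two unrelated rings. In particular, the tensor product of two AB rings need not be AB.

The modules we use are the diagonal of $R \otimes_k R$ and the graph of a scaling automorphism $\sigma$ of $R$. They are $\Tor$-independent when $\sigma$ has infinite order, and the depth formula breaks down when the trace of $\sigma$ is zero. The first fact rests on the standard identities for twisted cyclic operators (cf.\ \cite{GetzlerJones, Loday}). For a Frobenius algebra, the trace computation amounts to evaluating the norm map of Tate-Hochschild homology (cf.\ \cite{BerghJorgensenTate}). The use of a parameter of infinite order goes back to \cite{GasharovPeeva, JorgensenSega}; here that parameter is supplied by the Hilbert series. Zeros of Hilbert series have been related to complete intersections by Borz\`i and D'Al\`i \cite{BorziDAli}, and to the growth of Betti numbers by Kimura \cite{Kimura}.

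The final section contains examples. The depth formula fails over toric quotient singularities and Stanley-Reisner rings, and it fails for a pair of cyclic maximal Cohen-Macaulay modules which can be written down in one line. We do not prove that \emph{every} ring outside the complete intersections has a tensor square violating the formula. The cases that remain open are described at the end.

\section{Twisted diagonals}\label{secdiag}

We fix a field $k$, and write $\otimes$ for $\otimes_k$. A \emph{DG algebra} is a nonnegatively graded differential $k$-algebra, with differential of degree $-1$, which is graded-commutative and in which elements of odd degree square to zero. For a complex $X$ we put $\sup X = \sup \{ i \mid \H_i(X) \neq 0 \}$ and $X^{\vee} = \Hom_k(X,k)$.

\begin{definition}
A \emph{weighted} DG algebra is a finite dimensional DG algebra $D$ together with a decomposition into subcomplexes
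$$D = \bigoplus_{w \in \mathbb{N}^r} D^{(w)}, \qquad D^{(0)} = k, \qquad D^{(v)} D^{(w)} \subseteq D^{(v+w)}.$$
Its \emph{Euler polynomial} is
$$\chi_D(t) = \sum_{w,i} (-1)^i \dim_k D^{(w)}_i \, t^w \in \mathbb{Z}[t_1, \dots, t_r].$$
If $L$ is a commutative $k$-algebra, then a point $q \in L^r$ is \emph{non-resonant} if $1-q^w$ is a unit in $L$ for every nonzero $w \in \mathbb{N}^r$.
\end{definition}

Thus, when $r=1$ and $L$ is a field, an element is non-resonant precisely when it is not a root of unity.

For the rest of this section, let $D$ be a weighted DG algebra and $q \in L^r$ a non-resonant point. A DG module $N$ over $D^e = D \otimes D$ carries two actions of $D$, which we call the first and the second. We regard $D$ as a $D^e$-module through multiplication, and put
$$\HH(N) = D \lotimes_{D^e} N.$$
Let $\sigma$ be the $L$-algebra endomorphism of $D \otimes L$ which multiplies elements of weight $w$ by $q^w$. The \emph{twisted diagonal} $T_0$ is the complex $D \otimes L$, with $a \otimes b \in D^e$ acting as multiplication by $\sigma(a)b$.

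\begin{proposition}\label{transversal}
The homology of $\HH(T_0)$ is concentrated in degree zero, where it is the free $L$-module generated by the class of $1 \in T_0$.
\end{proposition}

\begin{proof}
We use the Hochschild complex. For $n \ge 0$, let $Z_n$ be the $(n+1)$-fold tensor power of the complex $D \otimes L$ over $L$. For $0 \le i<n$, let $d_i \colon Z_n \to Z_{n-1}$ multiply the factors $i$ and $i+1$. Put
$$\tau (a_0 \otimes \cdots \otimes a_n) = \pm \, \sigma(a_n) \otimes a_0 \otimes \cdots \otimes a_{n-1}, \qquad d_n = d_0 \tau,$$
where the sign is the Koszul sign of the permutation. These are morphisms of complexes which preserve total weight, and $d_i \tau = \tau d_{i-1}$ for $1 \le i \le n$. On $Z_n$, define
$$\partial_i = (-1)^i d_i, \quad b = \sum_{i=0}^n \partial_i, \quad b' = \sum_{i=0}^{n-1} \partial_i, \quad \lambda = (-1)^n \tau, \quad \nu = \sum_{j=0}^n \lambda^j.$$
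The total complex of $(Z,b)$ represents $\HH(T_0)$. The total complex of $(Z,b')$ is contractible, a contraction being $z \mapsto 1 \otimes z$.

We have $\partial_0 \lambda = \partial_n$, and $\partial_i \lambda = \lambda \partial_{i-1}$ for $1 \le i \le n$. Hence $b\lambda = \partial_n + \lambda b'$, that is, $b(1-\lambda) = (1-\lambda)b'$. The same relations give
$$\partial_i \lambda^j = \begin{cases} \lambda^j \partial_{i-j} & \text{if } j \le i, \\ \lambda^{j-1} \partial_{n+1+i-j} & \text{if } i<j \le n. \end{cases}$$
As $(i,j)$ runs through $0 \le i \le n-1$ and $0 \le j \le n$, the right hand side runs exactly once through the maps $\lambda^l \partial_m$ with $0 \le l \le n-1$ and $0 \le m \le n$. Therefore $b' \nu = \nu b$, and we obtain morphisms of double complexes
$$(Z,b) \xrightarrow{\ \nu \ } (Z,b') \xrightarrow{1-\lambda} (Z,b).$$
On $Z_n$ their composite is $1-\lambda^{n+1} = 1-\sigma^{\otimes (n+1)}$, which is multiplication by $1-q^w$ in weight $w$. It factors through a contractible complex, so $1-q^w$ annihilates the homology in weight $w$. This homology therefore vanishes for $w \neq 0$. In weight zero we have the Hochschild complex of $L$ over itself, whose homology is $L$ in degree zero.
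\end{proof}

Next, we form cosyzygies of the twisted diagonal with respect to the first action.

\begin{construction}\label{cosyzygy}
For a DG $D^e$-module $N$, put
$$J(N) = \Hom_k(D,N) \cong N \otimes D^{\vee}.$$
The first action on $J(N)$ comes from the source $D$, and the second comes from the second action on $N$. Thus $J(N)$ is the external tensor product of two DG $D$-modules, and
\begin{equation}\label{external}
\HH(J(N)) \simeq N \lotimes_D D^{\vee},
\end{equation}
where $D$ acts on $N$ through the second action. There is a $D^e$-linear morphism
$$\eta_N \colon N \to J(N), \qquad \eta_N(x)(a) = (-1)^{|a||x|} (a \otimes 1) x.$$
Evaluation at $1$ is a left inverse of $\eta_N$, and is linear for the second action. Consequently $\eta_N$ is injective, and for the second action its cokernel is isomorphic to $N \otimes (D/k)^{\vee}$.

Starting from $T_0$, define modules $T_n$ by the exact sequences
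\begin{equation}\label{ses}
0 \to T_n \xrightarrow{\eta} J(T_n) \to T_{n+1} \to 0.
\end{equation}
For the second action we then have
\begin{equation}\label{onesided}
T_n \cong D \otimes V_n, \qquad V_n = L \otimes \left( (D/k)^{\vee} \right)^{\otimes n}.
\end{equation}
The complexes $V_n$ and $D^{\vee}$ are bounded and vanish in positive degrees. By (\ref{external}) we have $\HH(J(T_n)) \simeq D^{\vee} \otimes V_n$, and so
\begin{equation}\label{nonpositive}
\H_i(\HH(J(T_n))) = 0 \quad \text{for all } i>0.
\end{equation}
\end{construction}

The Euler polynomial enters through the following trace computation. We denote by $\varepsilon \in D^{\vee}$ the projection of $D$ onto $D^{(0)} = k$.

\begin{proposition}\label{trace}
The morphism $\HH(T_0) \to \HH(J(T_0)) \simeq D^{\vee} \otimes L$ induced by $\eta$ sends the class of $1$ to the class of $\varepsilon \otimes \chi_D(q)$.
\end{proposition}

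\begin{proof}
Since $T_0$ is free for the second action, the natural map
$$\HH(J(T_0)) \to D \otimes_{D^e} J(T_0) = (D \otimes L) \otimes_D D^{\vee} = D^{\vee} \otimes L$$
is a quasi-isomorphism. It therefore suffices to compute the image of $\eta(1)$ on the right. Choose a basis $\{ e_i \}$ of $D$, with $e_i$ homogeneous of degree $|e_i|$ and weight $w_i$, and let $\{ e_i^* \}$ be the dual basis. The element $\eta(1)$ is the restriction of $\sigma$ to $D$, so it equals $\sum_i q^{w_i} e_i \otimes e_i^*$. Its image is $\sum_i (e_i \cdot e_i^*) \otimes q^{w_i}$, where
$$(e_i \cdot e_i^*)(a) = (-1)^{|e_i|} e_i^*(e_i a).$$
If $a$ has nonzero weight $w$, then $e_ia$ has weight $w_i+w \neq w_i$, and the value is zero. For $a=1$ the value is $(-1)^{|e_i|}$. Hence $e_i \cdot e_i^* = (-1)^{|e_i|} \varepsilon$, and the result follows by summing over $i$.
\end{proof}

\begin{theorem}\label{topdegree}
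Suppose that $L$ is a finite field extension of $k$ and that $\chi_D(q)=0$. Then for every $n \ge 0$, the total homology of $\HH(T_n)$ is finite dimensional and $\sup \HH(T_n) = n$.
\end{theorem}

\begin{proof}
The case $n=0$ is Proposition \ref{transversal}. Finite dimensionality follows by induction from (\ref{ses}), since $D^{\vee} \otimes V_n$ is finite dimensional. By (\ref{nonpositive}), the long exact sequence of (\ref{ses}) gives
$$\H_{i+1}(\HH(T_{n+1})) \cong \H_i(\HH(T_n)) \quad \text{for } i \ge 1,$$
and identifies $\H_1(\HH(T_1))$ with the kernel of $\H_0(\HH(T_0)) \to \H_0(\HH(J(T_0)))$. This map is $L$-linear, and it is zero by Propositions \ref{transversal} and \ref{trace}. Thus $\H_1(\HH(T_1)) \cong L$, and induction finishes the proof.
\end{proof}

Recall that $D$ is a \emph{retract} of a DG algebra $E$ if there are morphisms of DG algebras $D \to E \to D$ whose composite is the identity. No weights are required on $E$.

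\begin{corollary}\label{retract}
Under the hypotheses of Theorem \ref{topdegree}, let $E$ and $E'$ be finite dimensional DG algebras which both have $D$ as a retract, and put $C = E \otimes E'$. Then there exist an integer $s$ and finite dimensional DG $C$-modules $M, N_0, N_1, \dots$ such that, for all $n$, the total homology of $M \lotimes_C N_n$ is finite dimensional, and
$$\sup N_n \le s, \qquad \sup (M \lotimes_C N_n) = n.$$
\end{corollary}

\begin{proof}
Let $M=E$, with $E'$ acting through $E' \to D \to E$. View $T_n$ as a module over $E \otimes D$ by means of $E \to D$, and put
$$N_n = (E \otimes E') \otimes_{E \otimes D} T_n.$$
By (\ref{onesided}), this tensor product agrees with the derived one, and $N_n \cong E' \otimes V_n$ as a complex. We may therefore take for $s$ the largest degree in which $E'$ is nonzero.

Since $D \to E' \to D$ is the identity, the restriction of $M$ to $E \otimes D$ is $E$, with $D$ acting through $D \to E$. This module is $D \lotimes_{D^e} (E \otimes D)$. Since $D \to E \to D$ is also the identity, we get
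$$M \lotimes_C N_n \simeq M \lotimes_{E \otimes D} T_n \simeq D \lotimes_{D^e} T_n,$$
and Theorem \ref{topdegree} applies.
\end{proof}

\section{The depth formula}\label{secdepth}

From now on, modules over local rings are finitely generated. The following terminology describes the way in which the formulas will fail.

\begin{definition}
A local ring $S$ has \emph{unbounded defect} if there are $S$-modules $X, Y_0, Y_1, \dots$, all of depth at least $\depth S$, such that for every $j \ge 0$:
\begin{enumerate}
\item[(i)] $\Tor^S_i(X,Y_j)=0$ for $i>j$;
\item[(ii)] $\Tor^S_j(X,Y_j)$ is nonzero of depth zero.
\end{enumerate}
\end{definition}

Recall that $S$ satisfies the \emph{Auslander condition} if for every module $X$ there is an integer $m$ with the following property: if $\Ext^i_S(X,W)=0$ for $i \gg 0$, then $\Ext^i_S(X,W)=0$ for $i>m$. In an AB ring, $m$ can even be chosen independently of $X$.

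\begin{proposition}\label{consequences}
Let $S$ be a local ring with unbounded defect.
\begin{enumerate}
\item[(i)] Auslander's formula fails over $S$, for every $j \ge 1$.
\item[(ii)] If $\depth S>0$, then the depth formula fails over $S$.
\item[(iii)] If $S$ is Cohen-Macaulay, then there are $\Tor$-independent maximal Cohen-Macaulay modules whose tensor product has depth zero, and $S$ does not satisfy the Auslander condition.
\end{enumerate}
\end{proposition}

\begin{proof}
For the pair $(X,Y_j)$, the left hand side of (\ref{ausform}) is at least $2 \depth S$, while the right hand side is $\depth S - j$. This gives (i) and (ii). The pair $(X,Y_0)$ gives the first half of (iii).

For the second half, let $y$ be a system of parameters of length $d$. It is a regular sequence on $Y_j$. The long exact sequences for $\Tor$ and Nakayama's lemma show that $\Tor^S_i(X,Y_j/yY_j)$ is zero for $i>j+d$ and nonzero for $i=j$. If $W_j$ is the Matlis dual of the finite length module $Y_j/yY_j$, then the same holds for $\Ext^i_S(X,W_j)$. As $j$ is arbitrary, no bound $m$ exists for $X$.
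\end{proof}

By a \emph{complete algebra} we mean a local ring $R = k[[x]]/I$, where $x$ is a finite list of variables. If $R' = k[[x']]/I'$ is another one, then
$$R \cotimes R' = k[[x,x']]/(I,I'),$$
and this ring has depth $\depth R + \depth R'$. A \emph{model} of $R$ is a finite dimensional DG algebra which is linked to the Koszul complex $K(x;R)$, for some presentation of $R$, by a chain of quasi-isomorphisms of DG algebras.

We now transfer Corollary \ref{retract} from DG algebras to rings.

\begin{theorem}\label{criterion}
Let $R$ and $R'$ be complete algebras. Suppose that there is a weighted DG algebra $D$ which is a retract both of a model of $R$ and of a model of $R'$. If $\chi_D$ has a non-resonant zero with coordinates in a finite extension of $k$, then $R \cotimes R'$ and $(R \cotimes R')[[t]]$ have unbounded defect.
\end{theorem}

\begin{proof}
Let $E$ and $E'$ be the two models, and let $S$ be either of the two rings. Let $K$ be the Koszul complex of $S$ on $x,x'$, or on $x,x',t$, and let $c$ be the length of this sequence. The natural morphism
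$$K(x;R) \otimes K(x';R') \to K$$
is a quasi-isomorphism by the K\"unneth formula. Hence $K$ is linked to $E \otimes E'$ by quasi-isomorphisms. These induce equivalences of derived categories which preserve homology and derived tensor products. Corollary \ref{retract} therefore provides DG $K$-modules $M$ and $N_n$ with finite dimensional total homology, such that $\sup N_n \le s$, and such that $M \lotimes_K N_n$ has finite dimensional total homology and supremum $n$.

We first compute the tensor product over $S$. We may assume that $M$ and $N_n$ are semifree over $K$. Then $M \otimes_S N_n$ represents $M \lotimes_S N_n$, and it is semifree over $K \otimes_S K$. Let $\kappa_1, \dots, \kappa_c$ be the exterior generators of $K$. The algebra $K \otimes_S K$ is the exterior algebra over $K$ on the cycles $\kappa_i \otimes 1 - 1 \otimes \kappa_i$, and these generate the kernel $\mathfrak{a}$ of the multiplication map to $K$. For $0 \le l \le c$, the quotient $\mathfrak{a}^l/\mathfrak{a}^{l+1}$ is a sum of $\binom{c}{l}$ copies of $\Sigma^l K$, and $\mathfrak{a}^{c+1}=0$. Thus $M \otimes_S N_n$ has a finite filtration whose $l$th quotient is a sum of $\binom{c}{l}$ copies of $\Sigma^l (M \otimes_K N_n)$.

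The quotient with $l=c$ has supremum $n+c$ and is a subcomplex. All the other quotients have smaller supremum. It follows that $M \lotimes_S N_n$ has homology of finite length, and that
$$\sup (M \lotimes_S N_n) = n+c.$$

It remains to replace the complexes by modules. The homology of $M$ has finite length over $S$, so $M$ has a resolution $F$ which is bounded below and consists of finitely generated free $S$-modules. Put $a = \sup M + \depth S$ and
$$X = \Coker (F_{a+1} \to F_a).$$
This module is a syzygy of order $\depth S$, so its depth is at least $\depth S$. Consider the exact sequence
$$0 \to F_{<a} \to F \to F_{\ge a} \to 0,$$
in which $F_{\ge a} \simeq \Sigma^a X$. The complex $F_{<a} \otimes_S N_n$ has no homology in degrees above $a-1+s$. Hence
$$\H_i(X \lotimes_S N_n) \cong \H_{i+a}(M \lotimes_S N_n) \quad \text{for } i>s.$$

Given $j \ge 0$, choose $n$ so large that the integer $u=n+c-a$ satisfies $u-j > s + \depth S$. Let $G$ be a bounded below resolution of $N_n$ by finitely generated free $S$-modules. By the above, $\H_u(X \otimes_S G)$ is nonzero of finite length, and $\H_i(X \otimes_S G)=0$ for $i>u$. Put
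$$Y_j = \Coker (G_{u-j+1} \to G_{u-j}).$$
Since $G$ is exact in degrees above $s$, the module $Y_j$ has depth at least $\depth S$, and $G_{\ge u-j}$ is a shift of a free resolution of it. Consequently
$$\Tor^S_i(X,Y_j) \cong \H_{u-j+i}(X \otimes_S G) \quad \text{for } i \ge 1,$$
and $\H_{u-j}(X \otimes_S G)$ is a submodule of $X \otimes_S Y_j$. So $\Tor^S_i(X,Y_j)$ vanishes for $i>j$, while $\Tor^S_j(X,Y_j)$ contains the nonzero finite length module $\H_u(X \otimes_S G)$.
\end{proof}

\begin{remark}
The proof uses only that $S$ is a local $k$-algebra with a Koszul complex linked to $E \otimes E'$. When $R$ and $R'$ are completions of finitely generated algebras, it therefore applies just as well to the localization of the ordinary tensor product at the corresponding maximal ideal.
\end{remark}

We give three sources of weighted DG algebras. The first is an internal grading. If $A = \bigoplus_{i \ge 0} A_i$ is a finitely generated commutative graded algebra with $A_0=k$, then we write $H_A(t)$ for its Hilbert series, viewed as a rational function. By its \emph{completion} we mean the completion at $A_{>0}$.

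\begin{theorem}[Graded case]\label{graded}
Let $k$ have characteristic zero, and let $R$ be the completion of a graded algebra $A$. If $H_A(t)$ has a complex zero which is not a root of unity, then $R \cotimes R$ and $(R \cotimes R)[[t]]$ have unbounded defect.
\end{theorem}

\begin{proof}
Let $x_1, \dots, x_e$ be homogeneous generators of $A$ of positive degrees $a_1, \dots, a_e$, and give $K=K(x;A)$ the weight induced by the grading. The homology of $K$ is finite dimensional, and $K \to K(x;R)$ is a quasi-isomorphism. For large $m$, the elements of weight greater than $m$ span an acyclic DG ideal of $K$. The quotient $D$ by this ideal is a weighted model of $R$, with
$$\chi_D(t) = H_A(t) \prod_{i=1}^e (1-t^{a_i}).$$
By hypothesis, this integer polynomial has an irreducible factor over $\mathbb{Q}$ with no root of unity among its zeros. It therefore has a non-resonant zero in a finite extension of $k$, and we apply Theorem \ref{criterion}.
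\end{proof}

\begin{corollary}\label{gradedcor}
The conclusion of Theorem \ref{graded} holds in each of the following cases, where $k$ has characteristic zero:
\begin{enumerate}
\item[(i)] $A$ is Koszul and not a complete intersection;
\item[(ii)] $A$ is a Cohen-Macaulay domain and not Gorenstein;
\item[(iii)] $A$ is standard graded and Cohen-Macaulay, and its codimension exceeds its regularity.
\end{enumerate}
\end{corollary}

\begin{proof}
We assume that all the zeros of $H_A(t)$ are roots of unity, and reach a contradiction in each case.

In case (i), the Poincar\'e series of $k$ is $1/H_A(-t)$. All its poles are roots of unity, so $k$ has finite complexity. Then $A$ is a complete intersection by Gulliksen's theorem \cite{Gulliksen}. This observation also appears in \cite{BorziDAli}.

In case (ii), the zeros and poles of $H_A(t)$ are all roots of unity, so $H_A(t^{-1}) = \pm t^m H_A(t)$ for some $m$. Comparing the poles at $1$ shows that the sign is $(-1)^{\dim A}$. A Cohen-Macaulay domain with this property is Gorenstein, by \cite[Theorem 4.4]{Stanley}.

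In case (iii), the numerator of $H_A(t)$ is $\prod_{i=1}^{\rho} (1-\zeta_i t)$, where $\rho$ is the regularity and the $\zeta_i$ are roots of unity. The codimension is the coefficient of $t$, which is at most $\rho$.
\end{proof}

The second source is the homological degree, and it requires no grading on the ring. Write $R=Q/I$, where $Q=k[[x]]$ has maximal ideal $\n$. If $F$ is a free resolution of $R$ over $Q$ which is a DG $Q$-algebra, then there are quasi-isomorphisms of DG algebras
\begin{equation}\label{zigzag}
K(x;R) \longleftarrow F \otimes_Q K(x;Q) \longrightarrow F \otimes_Q k.
\end{equation}
The minimal resolution admits such a structure when it has length at most three \cite{BuchsbaumEisenbud}. In characteristic different from two, it also does when $R$ is Gorenstein and the length is four \cite{KustinMiller}.

\begin{theorem}[Cohen-Macaulay case]\label{formal}
Let $k$ have characteristic zero, and let $R=Q/I$ be a Cohen-Macaulay complete algebra whose minimal free resolution over $Q$ is a DG algebra. If $R$ is not a complete intersection, then $R \cotimes R$ and $(R \cotimes R)[[t]]$ have unbounded defect.
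\end{theorem}

\begin{proof}
Let $F$ be the minimal resolution. By (\ref{zigzag}), the algebra $D = F \otimes_Q k$ is a model of $R$. Its differential is zero, so the homological degree is a weight. We have
$$\chi_D(t) = \sum_{i=0}^c (-1)^i b_i t^i,$$
where $b_i$ is the rank of $F_i$ and $c$ is the height of $I$. Suppose that all the zeros of this polynomial are roots of unity. Then $\chi_D(t) = \prod_{i=1}^c (1-\zeta_i t)$ with $|\zeta_i|=1$, and so $b_1 = \sum \zeta_i \le c$. Thus $I$ is generated by a regular sequence, contrary to the assumption. Hence Theorem \ref{criterion} applies.
\end{proof}

The third source is a small retract which many rings have in common. It allows the two factors to be different, and it also works in positive characteristic.

\begin{theorem}[Two different factors]\label{twofactors}
Suppose that $k$ is not algebraic over a finite field. Let $R$ and $R'$ be complete algebras, each of which satisfies at least one of the following conditions:
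\begin{enumerate}
\item[(i)] it is Golod, and neither regular nor a hypersurface;
\item[(ii)] it is Gorenstein of codimension three, and not a complete intersection;
\item[(iii)] it has a presentation $Q/I$ such that $I$ contains two elements which are linearly independent in $I/\n I$ and have a nonunit common factor.
\end{enumerate}
Then $R \cotimes R'$ and $(R \cotimes R')[[t]]$ have unbounded defect.
\end{theorem}

\begin{proof}
Let $D = k \oplus ku \oplus kv$, where $u$ and $v$ have degree one, all products of $u$ and $v$ vanish, and the differential is zero. Give $u$ and $v$ the weights $(1,0)$ and $(0,1)$. Then $\chi_D = 1-t_1-t_2$. In characteristic zero, the point $(1/2,1/2)$ is a non-resonant zero. In characteristic $p$, so is $(\theta, 1-\theta)$ for any $\theta \in k$ transcendental over $\mathbb{F}_p$. By Theorem \ref{criterion}, it suffices to show that a ring $R$ satisfying one of the three conditions has a model with $D$ as a retract.

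For this it is enough to find a model $E$ with $E_0=k$, and elements $e,e' \in E_1$ with $ee'=0$ whose classes in $\H_1(E)$ are linearly independent. Indeed, $u \mapsto e$ and $v \mapsto e'$ then define a morphism $D \to E$. Moreover, $E$ maps onto the trivial extension of $k$ by $\H_1(E)$, and composing with a linear projection of $\H_1(E)$ onto the span of the two classes gives a retraction.

In case (i), the Koszul complex on a minimal generating set of the maximal ideal is linked by quasi-isomorphisms to the trivial extension of $k$ by its positive homology \cite[Theorem 2.3]{AvramovGolod}. We take this extension for $E$. Its component of degree one has dimension at least two, since the defining ideal of $R$ is not principal.

In case (ii), let $F$ be the minimal resolution for a minimal presentation of $R$, and put $E=F \otimes_Q k$. By the structure theorem and the description of the product in \cite{BuchsbaumEisenbud}, the space $E_1$ has dimension at least five, and $E_1E_1=0$.

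In case (iii), write the two elements as $f=\alpha\beta$ and $g=\alpha\gamma$, where $\alpha \in \n$ is a greatest common divisor. The ring $Q/(f,g)$ has a DG algebra resolution $Q \oplus (Qe \oplus Qe') \oplus Qh$, with $h$ in degree two, given by
$$de=f, \qquad de'=g, \qquad dh=\beta e'-\gamma e, \qquad ee'=\alpha h.$$
Adjoin variables by Tate's process \cite{Tate} to extend this to a DG algebra resolution $F$ of $R$, with $F_0=Q$ and each $F_i$ free of finite rank. In $B=F \otimes_Q k$ we have $ee'=0$. The classes of $e$ and $e'$ in $\H_1(B)=I/\n I$ are those of $f$ and $g$, hence they are independent. For large $m$, the DG ideal $B_{>m} \oplus dB_{m+1}$ is acyclic. By (\ref{zigzag}), the quotient of $B$ by this ideal is the required model.
\end{proof}

\begin{corollary}\label{AB}
Over any field which is not algebraic over a finite field, the class of AB rings is not closed under completed tensor products. Neither is the class of rings over which the depth formula holds.
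\end{corollary}

\begin{proof}
Let $R$ be a Gorenstein complete algebra of codimension three and positive dimension which is not a complete intersection. It is AB by \cite{Sega}, so it satisfies the depth formula by \cite{ChristensenJorgensen}. By Theorem \ref{twofactors} and Proposition \ref{consequences}, the ring $R \cotimes R$ has neither property.
\end{proof}

Collecting these results, we obtain the converse to the theorem of Huneke and Wiegand.

\begin{theorem}[Characterization of complete intersections]\label{main}
Let $R$ be a complete algebra over a field of characteristic zero, belonging to one of the following classes:
\begin{enumerate}
\item[(a)] completions of Koszul algebras;
\item[(b)] Golod rings;
\item[(c)] quotients of power series rings by monomial ideals;
\item[(d)] Cohen-Macaulay rings of codimension at most three, and Gorenstein rings of codimension four.
\end{enumerate}
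Put $S = R \cotimes R$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is a complete intersection;
\item[(ii)] Auslander's formula holds over $S$;
\item[(iii)] the depth formula holds over $S[[t]]$.
\end{enumerate}
If $\depth R>0$, they are also equivalent to the depth formula over $S$. For the classes {\rm (b)} and {\rm (c)}, the same is true over every field which is not algebraic over a finite field.
\end{theorem}

\begin{proof}
If $R$ is a complete intersection, then so are $S$ and $S[[t]]$. Both formulas hold over these rings, by \cite[Proposition 2.5]{HunekeWiegand} and \cite[Theorem 2.5]{ArayaYoshino}.

Suppose that $R$ is not a complete intersection. We claim that $S$ and $S[[t]]$ have unbounded defect. For class (a) this is Corollary \ref{gradedcor}(i), for class (b) it is Theorem \ref{twofactors}(i), and for class (d) it is Theorem \ref{formal}. In class (c), the minimal monomial generators do not form a regular sequence, so two of them are divisible by the same variable, and Theorem \ref{twofactors}(iii) applies. Proposition \ref{consequences} now shows that all the remaining conditions fail.
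\end{proof}

\section{Cyclic modules and other examples}\label{secexamples}

Throughout this section, $k$ has characteristic zero. The modules in Theorem \ref{criterion} were obtained as syzygies. For Artinian Gorenstein rings, we can do better by letting the twisting parameter vary. The result is a pair of Cohen-Macaulay subschemes which are $\Tor$-independent, but whose intersection has an embedded point.

\begin{theorem}\label{cyclic}
Let $R$ be a graded Artinian Gorenstein algebra with $R_0=k$. Let $p \in k[t]$ be an irreducible factor of $H_R(t)$ which divides no polynomial $1-t^w$ with $w \ge 1$. Put $L=k[t]_{(p)}$, and consider the one-dimensional Gorenstein local ring
$$S = R \otimes R \otimes L.$$
Then there are cyclic maximal Cohen-Macaulay $S$-modules $M$ and $N$ which are $\Tor$-independent and satisfy $\depth (M \otimes_S N)=0$.
\end{theorem}

\begin{proof}
View $D=R$ as a DG algebra concentrated in homological degree zero, weighted by its grading. Then $\chi_D=H_R$, and $q=t \in L$ is non-resonant. Let $M = R \otimes L$ be the untwisted diagonal, and let $N=T_1$ be the module of Construction \ref{cosyzygy}. Since $R^{\vee} \cong R$, the module $J(T_0)$ is free of rank one over $S$, and so $N$ is cyclic. By (\ref{onesided}), it is free over $L$. The same is true of $M$, hence both modules are maximal Cohen-Macaulay.

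For every $S$-module $W$ we have $\Tor^S_i(M,W) = \H_i(\HH(W))$. Apply this to the exact sequence $0 \to T_0 \to S \to N \to 0$. Proposition \ref{transversal} gives $\Tor^S_i(M,N)=0$ for $i \ge 2$. Together with Proposition \ref{trace}, it also gives an exact sequence
$$0 \to \Tor^S_1(M,N) \to L \to R \otimes L \to M \otimes_S N \to 0.$$
The middle map sends $1$ to $z \otimes H_R(t)$, where $z$ generates the socle of $R$. It is injective, so $M$ and $N$ are $\Tor$-independent. As $H_R(t)$ is a nonzero nonunit of $L$, the class of $z$ in $M \otimes_S N$ generates a nonzero module of finite length.
\end{proof}

\begin{example}
Let
$$R = k[x,y,z]/(xy,\, xz,\, yz,\, x^2-y^2,\, x^2-z^2),$$
whose Hilbert series is $1+3t+t^2$. Let $p$ be an irreducible factor of this polynomial, and denote the variables in the second copy of $R$ by $x',y',z'$. The modules of Theorem \ref{cyclic} are
$$M = S/(x-x',\, y-y',\, z-z'), \qquad N = S/\big( x^2 + t(xx'+yy'+zz') + t^2 x'^2 \big).$$
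They are $\Tor$-independent and have depth one, but
$$M \otimes_S N = (R \otimes L)/\big( (1+3t+t^2)x^2 \big)$$
has depth zero.
\end{example}

\begin{example}
Let $R=k[x,y]/(x,y)^2$, whose Hilbert series $1+2t$ vanishes at $q=-1/2$. We apply Theorem \ref{topdegree} with $D=R$ and $L=k$. Over the ring
$$S = k[x,y,x',y']/\big( (x,y)^2+(x',y')^2 \big)$$
of length nine, the module $\Tor^S_i(R,T_n)$ is nonzero for $i=n$ and zero for $i>n$. In particular, Auslander's formula fails for the modules $R$ and $T_1$, which have lengths three and six.
\end{example}

\begin{example}
Each of the following graded algebras $A$ has a Hilbert series with a zero off the unit circle. By Theorem \ref{graded} and the remark before it, the local ring of $A \otimes A$ at the origin has $\Tor$-independent maximal Cohen-Macaulay modules whose tensor product has depth zero.
\begin{enumerate}
\item[(i)] The third Veronese subring of $k[u,v]$, with numerator $1+2t$. Here $A \otimes A$ is a four-dimensional toric quotient singularity.
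\item[(ii)] The third Veronese subring of $k[u,v,w]$, with numerator $1+7t+t^2$. Here $A \otimes A$ is a six-dimensional Gorenstein toric quotient singularity.
\item[(iii)] The Stanley-Reisner ring of a pentagon, with numerator $1+3t+t^2$. Here $A \otimes A$ is the Stanley-Reisner ring of a triangulated three-sphere.
\item[(iv)] The Pl\"ucker algebra of the Grassmannian of planes in five-space, again with numerator $1+3t+t^2$.
\end{enumerate}
\end{example}

\begin{remark}
We do not know whether Theorem \ref{main} holds for all complete algebras in characteristic zero. Our method needs a weighted retract whose Euler polynomial has a non-resonant zero, and we have no such retract for an arbitrary ungraded ring. Even in the graded case, it says nothing about a ring whose Hilbert series vanishes only at roots of unity, unless Theorem \ref{formal} or Theorem \ref{twofactors} applies. Finally, over an algebraic extension of a finite field, the only non-resonant point is the origin, where every Euler polynomial takes the value one. The method therefore gives no information over such fields.
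\end{remark}

\end{document}
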